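\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
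\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Critical GWP for a resonant system of QDNLS]{Global well-posedness and scattering at the critical regularity for a resonant system of quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation; derivative nonlinearity; critical regularity; scattering; interaction Morawetz inequality}
\subjclass[2020]{35Q55, 35B40}

\begin{document}
\begin{abstract}
We study the laser-plasma system of M. Colin and T. Colin in the resonant case $\alpha=\gamma$, $\beta+\gamma\ne0$, where the flow map is not twice differentiable in any Sobolev space.
For $d\ge5$, we prove global well-posedness and scattering for data in the critical Besov space $B^{d/2-1}_{2,1}$ whose scale-invariant norm is small.
This covers small data in $H^s$ for every $s$ above the scaling exponent.
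The main tool is an interaction Morawetz inequality which is quadratic in the time-integrated stress tensor and which survives the non-perturbative part of the nonlinearity.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the long-time behavior of solutions to
\begin{equation}\label{CC}
\left\{\begin{aligned}
&(i\pa_t+\alpha\Delta)u=-(\na\cdot w)v,\\
&(i\pa_t+\beta\Delta)v=-(\na\cdot\bar w)u,\qquad (t,x)\in\R\times\R^d,\\
&(i\pa_t+\gamma\Delta)w=\na(u\cdot\bar v),\\
&(u,v,w)|_{t=0}=\bu_0.
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta,\gamma$ are nonzero real numbers, $u,v,w$ take values in $\C^d$, and the dot is the bilinear product on $\C^d$.
We write $\bu=(u,v,w)$ and $\cH^s=H^s(\R^d;\C^{3d})$.

Colin and Colin \cite{CC} introduced \eqref{CC} to describe laser-plasma interaction and constructed local solutions of high regularity.
The scaling $\bu\mapsto\lambda\bu(\lambda^2t,\lambda x)$ singles out the exponent
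\[
s_c=\frac d2-1.
\]
What is known near this exponent depends on the coefficients.
If $(\alpha-\gamma)(\beta+\gamma)\neq0$, the system can be solved by iteration; see \cite{H,HK,HKO21}.
If moreover $\alpha\neq\beta$ and $d\ge4$, Hirayama \cite{H} obtained global well-posedness and scattering for small data in $\dot H^{s_c}$.
He also showed that the flow map is not $C^2$ in any $\cH^s$ when $(\alpha-\gamma)(\beta+\gamma)=0$.
For $\beta+\gamma=0$, Kondo and Okamoto \cite{KO} found arbitrarily small data in $\cH^s$, $s>\frac d2+1$, which admit no solution.

There remains the case $\alpha=\gamma$, $\beta+\gamma\neq0$.
Hirayama, Kinoshita, and Okamoto \cite{HKO22} treated it for $s>\frac d2+3$ by a modified energy.
Akase \cite{A} lowered this to $s>\frac{d+1}2$, for large data, by the short-time Fourier restriction norm method.
These results are local in time, and they stay at least $\frac32$ derivatives above scaling.

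Our aim is a global theory at the scaling exponent in this case.
With the homogeneous Littlewood--Paley projections $P_N$, put
\[
\|\bu\|_{\dot\cB}:=\sum_{N\in2^{\mathbb Z}}N^{s_c}\|P_N\bu\|_{L^2},\qquad
\|\bu\|_{\cX^s}:=\|\bu\|_{\cH^s}+\|\bu\|_{\dot\cB}.
\]
The first norm is scale invariant.
The space $\cX^{s_c}$ is the Besov space $B^{s_c}_{2,1}$, and $\cX^s=\cH^s$ for $s>s_c$.

\begin{thm}\label{main}
Let $d\ge5$, $\alpha=\gamma$, $\beta+\gamma\neq0$, and $s\ge s_c$.
Then there are $\varepsilon>0$ and a continuous map
\[
S:\ D:=\{\bu_0\in\cX^s\mid\|\bu_0\|_{\dot\cB}\le\varepsilon\}\to C_b(\R;\cX^s)
\]
such that $\bu=S\bu_0$ is a solution to \eqref{CC} and the following hold.
\begin{enumerate}
\item[(i)] $\sup_t\|\bu(t)\|_{\dot\cB}\les\|\bu_0\|_{\dot\cB}$ and $\sup_t\|\bu(t)\|_{\cX^s}\les\|\bu_0\|_{\cX^s}$.
\item[(ii)] $\sup_t\|S\bu_0(t)-S\bu_0'(t)\|_{L^2}\les\|\bu_0-\bu_0'\|_{L^2}$ for $\bu_0,\bu_0'\in D$.
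\item[(iii)] $(e^{-it\alpha\Delta}u(t),e^{-it\beta\Delta}v(t),e^{-it\gamma\Delta}w(t))$ converges in $\cX^s$ as $t\to\pm\infty$.
\item[(iv)] Every solution in $C([0,t_0];\cH^{\max\{s,d\}})$ with $\bu_0\in D$ coincides with $S\bu_0$.
\end{enumerate}
\end{thm}

By (iv), $S$ is the only continuous extension of the flow of smooth solutions, and uniqueness for rough data is meant in this sense.
The $L^2$ and $\cH^s$ norms of the data may be arbitrarily large.
By \cite{KO}, the hypothesis $\beta+\gamma\ne0$ cannot be dropped.
We do not know whether $B^{s_c}_{2,1}$ can be replaced by $H^{s_c}$, and the proof does not cover $d\le4$.

Let us describe the method.
When $\alpha=\gamma$, the pair $U=(u,w)$ solves a Schr\"odinger equation in which $v$ is a matrix-valued magnetic potential.
The action of frequency $M$ of $v$ on frequency $N\gg M$ of $U$ is symmetric but not perturbative, and we have no Strichartz estimate without loss for $U$.
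We therefore use dispersion only for $v$, and we control $U$ through its local conservation laws.
The crucial task is to bound the force exerted by $v$ on $U$ for all time, with no loss in $N/M$.

The interaction Morawetz inequality of \cite{CKSTT} compares the solution at equal times, and a direct use of it loses a power of $N/M$.
We compare the solution at all pairs of times.
More precisely, we test the momentum equation against a vector field built from the time-integrated tensor $G_{jk}=\int\re(\pa_jU\cdot\pa_k\bar U)\,dt$.
This produces a Gram determinant and a second term which is nonnegative for $d\ge5$ (Proposition \ref{mor}).
The Gram determinant controls the null forms $\pa_jU\pa_k\bar U-\pa_kU\pa_j\bar U$, and the remaining part of the force is nonresonant.
As far as we know, this inequality is new.

Several ingredients are borrowed.
The one-particle inequality is that of Lin and Strauss \cite{LS}.
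Transversal bilinear estimates were derived from conservation laws by Planchon and Vega \cite{PV}; see also \cite{TZ}.
This idea was applied to non-perturbative problems by Smith \cite{Sm}, Dodson \cite{D}, and Ifrim and Tataru \cite{IT}.
Determinants of divergence-free tensors are the subject of Serre's compensated integrability \cite{Se}.
The splitting of a current into null forms and a divergence goes back to Klainerman and Machedon \cite{KM}.
Our dyadic decomposition in the time separation follows Keel and Tao \cite{KT}.

Section 2 fixes the notation and the function spaces.
Section 3 states the key estimates and deduces Theorem \ref{main} from them.
Sections 4, 5, and 6 contain the linear, bilinear, and trilinear estimates.
Section 7 proves the nonlinear and energy estimates.

\section{Preliminaries}
\begin{dfn}
A solution on an interval $I$ is a function $\bu\in C(I;\cH^1)$ which satisfies \eqref{CC} in the sense of distributions.
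\end{dfn}

The substitution $\bu(t,x)=\alpha\tilde\bu(\alpha t,x)$ reduces the problem to
\[
\alpha=\gamma=1,\qquad\beta\notin\{0,-1\},
\]
which we assume from now on, together with $d\ge5$.
By the symmetry $\bu(t)\mapsto\bar\bu(-t)$, it suffices to consider $t\ge0$.
With $L=i\pa_t+\Delta$, $L_\beta=i\pa_t+\beta\Delta$, and $U=(u,w)$, the system reads
\[
LU=\cA(v)U:=\bigl(-(\na\cdot w)v,\ \na(u\cdot\bar v)\bigr),\qquad L_\beta v=-(\na\cdot\bar w)u.
\]

\subsection{Notation}
The letters $K,M,N,T$ denote elements of $2^{\mathbb Z}$.
Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$.
Let $P_{\le N}$ have symbol $\chi(|\xi|/N)$.
Then $P_N=P_{\le N}-P_{\le N/2}$ has symbol supported in $\mathcal I_N=\{N/2\le|\xi|\le2N\}$.
The modulation projection $Q^\sigma_{\le\lambda}$ has symbol $\chi((\tau+\sigma|\xi|^2)/\lambda)$.
Norms and integrals of functions of $(t,x)$ are taken over $\R^{1+d}$ unless a domain is indicated.

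We fix dyadic constants $0<\delta\ll\kappa\ll1$ depending only on $d$ and $\beta$, with $\kappa$ chosen first.
Implicit constants may depend on $d,\beta,\kappa,\delta$, and in Section 3 also on $s$.
We split $P_N=\sum_{n=1}^{n_0}P_{N,n}$, where $P_{N,n}$ has a smooth symbol $\psi_n(\xi/N)$ supported in $\mathcal I_N$ and in a ball of radius $\delta N$ centered in $\mathcal I_N$.

Put $f^{\theta,y}(t,x)=f(t+\theta,x+y)$ and $f^y=f^{0,y}$.
An \emph{average of translates of $f$ with mass $A$} is a function $\int f^{\theta,y}d\mu(\theta,y)$, where $\mu$ has total variation $\les A$.
For instance, if $f$ has spatial frequency $\les N$, then $\pa_jf$ is an average of spatial translates with mass $N$.
If also $\lambda\gtrsim N^2$, then $Q^\sigma_{\le\lambda}f$ is an average of translates with mass $1$.

\subsection{Function spaces}
We begin with the space for $v$.
For $T\ge N^{-2}$, let
\[
|F|_{N,T}^2:=T^{-d/2}\sum_{J,B}\|F\|_{L^1(J\times B)}^2,
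\]
where $J$ runs over the dyadic intervals of length $T$ and $B$ over the dyadic cubes of side $NT$.
We set
\begin{align*}
\|F\|_{N,0}^2&:=\sum_{T\ge N^{-2}}|F|_{N,T}^2,\\
\|F\|_{N,T_0}^2&:=\sum_{|J|=T_0}\|F\|_{L^1(J;L^2)}^2+\sum_{T\ge T_0}|F|_{N,T}^2\qquad(T_0\ge N^{-2}).
\end{align*}
These norms depend only on $|F|$, and translations change them by at most a fixed factor.
For disjoint time intervals $I_k$, we have
\begin{equation}\label{subadd}
\sum_k\|\one_{I_k}F\|_{N,T_0}^2\le\|F\|_{N,T_0}^2.
\end{equation}
Let $\|v\|_{V^2_\beta}$ be the sum of $\sup_t\|v(t)\|_{L^2}$ and the $2$-variation in $L^2$ of $t\mapsto e^{-it\beta\Delta}v(t)$.
The space $\cV_N$ consists of the functions $v$ with spatial Fourier support in $\mathcal I_N$ and finite norm
\[
\|v\|_{\cV_N}:=\|v\|_{V^2_\beta}+\sup\Bigl\{\iint|v||F|\ \Big|\ \|F\|_{N,T_0}\le1\text{ for some }T_0\Bigr\},
\]
where $T_0=0$ is allowed.
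We recall from \cite{HHK} that
\begin{equation}\label{V2}
\|v-Q^\beta_{\le\lambda}v\|_{L^2}\les\lambda^{-1/2}\|v\|_{V^2_\beta},\qquad
\|v\|_{L^q_tL^r_x}\les\|v\|_{V^2_\beta}
\end{equation}
for $q>2$ and $\frac2q+\frac dr=\frac d2$.
For free solutions, the second bound also holds with $q=2$ \cite{KT}.

We turn to $U$.
An \emph{$N$-wave} is a function $f\in C(\R;L^2(\R^d;\C^{2d}))$ with two properties:
its spatial Fourier support lies in $\mathcal I_N\cap\{|\xi-\xi_f|\le\delta N\}$ for some $\xi_f\in\mathcal I_N$, and $Lf\in L^\infty_tL^2_x$ vanishes for large $|t|$.
With $p=\im(\bar f\cdot\na f)$, a direct computation gives
\begin{gather}
\pa_t|f|^2+2\na\cdot p=\fm[f,Lf],\label{mass}\\
\pa_tp_j+2\sum_k\pa_k\re(\pa_jf\cdot\pa_k\bar f)-\tfrac12\pa_j\Delta|f|^2=\fp_j[f,Lf],\label{mom}
\end{gather}
where
\[
\fm[f,H]:=2\im(\bar f\cdot H),\qquad\fp_j[f,H]:=\re(\bar H\cdot\pa_jf-\bar f\cdot\pa_jH).
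\]
We measure $f$ by testing these sources against \emph{weights}, that is, real functions $X\in L^\infty(\R^{1+d})$.
Let $\Pi_M$ have symbol $\chi(\tau/(NM))\chi(|\xi|/M)$, and put
\begin{gather*}
\cS_X(f,H):=\Bigl|\iint X\fm[f,H]\Bigr|+N^{-1}\sum_j\Bigl|\iint X\fp_j[f,H]\Bigr|,\\
[X]_f:=\sup_{M\le N,\ y\in\R^d}\Bigl(\frac{M^3}N\Bigr)^{1/2}\|(X-\Pi_MX)f^y\|_{L^2}.
\end{gather*}

\begin{dfn}\label{size}
The size $\|f\|_W$ of an $N$-wave $f$ is the least $a\ge0$ such that
\[
\|f\|_{L^\infty_tL^2_x}\le a,\qquad\|Lf\|_{L^2}\le Na,\qquad
\cS_X(f,Lf)\le a\bigl(a\|X\|_{L^\infty}+[X]_f\bigr)
\]
for every weight $X$.
\end{dfn}

The size is homogeneous and translation invariant; we never use a triangle inequality for it.
It is finite, since
\begin{equation}\label{finite}
\|f\|_W\les\|f(0)\|_{L^2}+\|Lf\|_{L^1_tL^2_x}+N^{-1}\|Lf\|_{L^2}.
\end{equation}
Note that $[X]_{f^y}=[X]_f$.
Since $X-\Pi_MX$ is an average of differences $X-X^{\theta,y'}$ at the scales $|\theta|\sim(NM)^{-1}$ and $|y'|\sim M^{-1}$, we have the following criterion:
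\begin{equation}\label{crit}
\sup_{\theta,y,y'}\frac{\|(X^{\theta,y'}-X)f^y\|_{L^2}^2}{|\theta|+|y'|/N}\le A^2\quad\Longrightarrow\quad[X]_f\les A.
\end{equation}

\section{Proof of the main theorem}
Put $s_1=\max\{s,d\}$.
We call a solution on $I=[0,t_0]$ \emph{smooth} if it belongs to $C(I;\cH^{s_1})$.
By \cite[Theorem 1.1]{A}, every $\bu_0\in\cH^{s_1}$ gives rise to a smooth solution on an interval whose length depends only on a bound for $\|\bu_0\|_{\cH^{s_1}}$.

Given a smooth solution on $I$, we set $V=\one_Iv$ and extend $U$ to $\R$ by the free evolution.
Then $LU=\cA(V)U$ on $\R^{1+d}$, and $P_{N,n}U$ is an $N$-wave.
Define
\[
a_N(U):=\sum_n\|P_{N,n}U\|_W,\qquad\nu_N(V):=\|P_NV\|_{\cV_N}.
\]
For two smooth solutions $\bu_1,\bu_2$ on $I$, we write $\tilde\bu=\bu_1-\bu_2$ and define $a_N(\tilde U)$ and $\nu_N(\tilde V)$ in the same way.

A triple $(N,N_1,N_2)$ is \emph{admissible} if its two largest entries differ by a factor at most $8$.
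For nonnegative sequences $x,y$ indexed by $2^{\mathbb Z}$, let $\|x\|_*=\sum_NN^{s_c}x_N$ and
\begin{align*}
\cT(x,y)_N&:=\sum_{N_1,N_2}\frac{N_{\max}}{N}N_{\min}^{s_c}x_{N_1}y_{N_2},\\
\cT'(x,y)_N&:=\sum_{N_1,N_2}\frac{N_{\max}}{N_1}N_{\min}^{s_c}x_{N_1}y_{N_2}.
\end{align*}
The sums run over admissible triples, whose largest and smallest entries are $N_{\max}$ and $N_{\min}$.
Since $s_c>1$, separating the cases $N_1\ll N$, $N_1\sim N$, and $N_1\gg N$ gives
\begin{gather}
\|\cT(x,y)\|_*\les\|x\|_*\|y\|_*,\label{T1}\\
\cT(x,x)_N\les\|x\|_*\sum_{K\ge N/8}(N/K)^{s_c-1}x_K,\label{T2}\\
\|\cT(x,y)\|_{\ell^2}+\|\cT'(x,y)\|_{\ell^2}\les\|x\|_{\ell^2}\|y\|_*.\label{T3}
\end{gather}

The proof rests on the following four lemmas.

\begin{lem}\label{lin}
Let $I=[t_1,t_2]$, $v\in C(I;L^2)$, and $L_\beta v=H\in L^1(I;L^2)$.
Then
\[
\|\one_IP_Nv\|_{\cV_N}\les\|P_Nv(t_1)\|_{L^2}+\sup_\phi\Bigl|\iint H\cdot\bar\phi\Bigr|,
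\]
where $\phi$ runs over the unit ball of $\cV_N$ and vanishes for $t\notin I$.
\end{lem}

\begin{lem}\label{L4}
Every $N$-wave satisfies $\|f\|_{L^4}\les N^{s_c/2}\|f\|_W$.
\end{lem}

\begin{lem}\label{nonlin}
Any two smooth solutions on $I$ satisfy
\[
\nu_N(\tilde V)\les\|P_N\tilde v(0)\|_{L^2}+\cT\bigl(a(\tilde U),a(U_1)+a(U_2)\bigr)_N.
\]
\end{lem}

\begin{lem}\label{energy}
Any two smooth solutions on $I$ satisfy
\[
a_N(\tilde U)\les\|P_N\tilde U(0)\|_{L^2}+\cT\bigl(\nu(V_1),a(\tilde U)\bigr)_N+(\cT+\cT')\bigl(\nu(\tilde V),a(U_2)\bigr)_N.
\]
\end{lem}

Lemmas \ref{lin} and \ref{L4} are proved in Sections 4 and 5, and Lemmas \ref{nonlin} and \ref{energy} in Section 7.
They yield bounds which do not depend on $I$.

\begin{prop}\label{apri}
There is $\varepsilon>0$ with the following property.
Let $\bu$ be a smooth solution on $I$ with $\|\bu(0)\|_{\dot\cB}\le\varepsilon$, and put $A=a(U)+\nu(V)$.
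Then, for $1\le s'\le s_1$,
\begin{equation}\label{env}
N^{s'}A_N\les\sum_K\min\Bigl\{\frac NK,\frac KN\Bigr\}K^{s'}\|P_K\bu(0)\|_{L^2}.
\end{equation}
Moreover, any two such solutions satisfy
\begin{equation}\label{lip}
\|a(\tilde U)+\nu(\tilde V)\|_{\ell^2}\les\|\tilde\bu(0)\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
The $L^2_x$ norm of $P_N$ applied to the nonlinearities is at most $C_\bu\min\{N^{d/2},N^{1-d}\}$ on $I$.
Hence \eqref{finite} and Lemma \ref{lin} show that $\|A\|_*$, $\|A\|_{\ell^2}$, and the left-hand side of \eqref{lip} are finite.
Taking $\bu_2=0$ in Lemmas \ref{nonlin} and \ref{energy}, and putting $c_N=\|P_N\bu(0)\|_{L^2}$, we get
\begin{equation}\label{pair}
a\les c+\cT(\nu,a),\qquad\nu\les c+\cT(a,a).
\end{equation}
By \eqref{T1}, there is $\eta>0$ such that $\|\nu\|_*\le\eta$ implies $\|a\|_*\les\varepsilon$, and then $\|A\|_*\les\varepsilon$.

Apply this to the restriction of $\bu$ to $[0,t]$, and denote the corresponding sequence by $\nu^t$.
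If $\|\nu^t\|_*\le\eta$, then Lemma \ref{lin} on $[t,t+\theta]$ gives
\[
\|\nu^{t+\theta}\|_*\le\|\nu^t\|_*+C\|v(t)\|_{\dot\cB}+C'_\bu\theta\le C'\varepsilon+C'_\bu\theta.
\]
Also $\|\nu^0\|_*\les\varepsilon$.
If $\varepsilon\ll\eta$, finitely many steps of a fixed small length $\theta$ therefore show that $\|A\|_*\les\varepsilon$ on all of $I$.

Fix $N_0$ and let $\omega_N=\min\{1,N/N_0\}^{s_1+1}$, so that $\omega_N\les\omega_K$ for $K\ge N/8$.
From \eqref{pair} and \eqref{T2},
\[
\sup_N\omega_NA_N\les\sup_N\omega_Nc_N+\varepsilon\sup_N\omega_NA_N.
\]
Thus $A_{N_0}\les\sup_K\omega_Kc_K$ for small $\varepsilon$, which implies \eqref{env}.
Finally, Lemmas \ref{nonlin} and \ref{energy}, the symmetry of $\cT$, and \eqref{T3} bound the left-hand side of \eqref{lip} by $C\|\tilde\bu(0)\|_{L^2}$ plus $C\varepsilon$ times itself.
\end{proof}

\begin{prop}\label{smooth}
Let $\bu_0\in\cH^{s_1}$ and $\|\bu_0\|_{\dot\cB}\le\varepsilon$.
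Then there is a unique solution in $C([0,\infty);\cH^{s_1})$, and $(e^{-it\Delta}U(t),e^{-it\beta\Delta}v(t))$ converges in $L^2$ as $t\to\infty$.
\end{prop}

\begin{proof}
We have $\sup_{t\in I}\|P_N\bu(t)\|_{L^2}\le A_N$.
So \eqref{env}, and \eqref{lip} with $\bu_2=0$, bound $\|\bu(t)\|_{\cH^{s_1}}$ uniformly, and the local solution extends to $[0,\infty)$.
Uniqueness follows from \eqref{lip}.

The same estimates give $A_N\le C_{\bu_0}\min\{1,N^{-d}\}$ and bound $A$ by a fixed $\ell^2$ sequence at high frequency, uniformly in $I$.
Together with \eqref{lip}, they yield $\sum_N\sup_{t\ge0}\|P_N\bu(t)\|_{L^2}^2<\infty$.
It therefore suffices to prove convergence for each $N$.
For $v$, this follows from the bound on the $2$-variation.

For $U$, note that \eqref{V2}, Bernstein's inequality, and Lemma \ref{L4} give
\[
\|P_Nv\|_{L^{16/7}_tL^{16/5}_x}\les N^{\frac{3d-14}{16}}A_N,\qquad
\|P_NU\|_{L^8_tL^{8/3}_x}\les N^{\frac{s_c}4}A_N
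\]
on $I$.
Both exponents of $N$ lie in $(0,d-1)$.
Hence $\cA(v)U\in L^{16/9}([0,\infty);L^{16/11})$.
By the dual of the first of these Strichartz estimates, $\int_0^\infty e^{-it\Delta}P_N\cA(v)U\,dt$ converges in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bu_0\in D$, and let $\bu_K$ be the global smooth solution with data $P_{\le K}\bu_0\in D$.
By \eqref{lip}, $\bu_K$ converges in $C_b([0,\infty);L^2)$ to a limit $S\bu_0$.
The bounds on $\sup_t\|P_N\bu(t)\|_{L^2}$ given by \eqref{env} and \eqref{lip} pass to the limit.
This proves (i) and (ii), and \eqref{lip} also gives (iv).

Use \eqref{env} with $s'=s_c$ and $s'=s$.
It shows that the $\cX^s$ norm of the part of the solution at frequencies above $N$ tends to $0$ as $N\to\infty$, uniformly in $t$ and uniformly for data in a compact subset of $D$.
On frequencies below $N$, the $L^2$ norm controls the $\cX^s$ norm.
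Consequently $\bu_K\to S\bu_0$ in $C_b([0,\infty);\cX^s)$, the limit is a solution, and $S$ is continuous.
For the same reason, the convergence in Proposition \ref{smooth} holds in $\cX^s$.
Since $\bu_K\to S\bu_0$ uniformly in time, (iii) follows.
\end{proof}

\section{Linear estimates}
\begin{lem}\label{ret}
Let $\psi\in C_0^\infty(\R^d)$ and $S_N(t)=e^{it\beta\Delta}\psi(-i\na/N)$.
For bounded, compactly supported $F_1,F_2$ and any $T_1,T_2$ which are zero or at least $N^{-2}$,
\begin{gather}
\Bigl\|\int S_N(-t)F_1(t)\,dt\Bigr\|_{L^2}\les\|F_1\|_{N,T_1},\label{hom}\\
\Bigl|\iint_{t'<t}\langle S_N(t-t')F_1(t'),F_2(t)\rangle\,dt'dt\Bigr|\les\|F_1\|_{N,T_1}\|F_2\|_{N,T_2}.\label{inh}
\end{gather}
The second estimate also holds for the region $t'>t$.
\end{lem}

\begin{proof}
Let $T\ge N^{-2}$ and $\max\{|t|,N^{-2}\}\sim T$.
By stationary phase, the kernel of $S_N(t)$ is $O(T^{-d/2}\langle x/(NT)\rangle^{-d-1})$.
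By Schur's test over the boxes $J\times B$, the pairs with $\max\{|t-t'|,N^{-2}\}\sim T$ contribute at most $C|F_1|_{N,T}|F_2|_{N,T}$ in absolute value.
Summation over $T$ proves \eqref{inh} when $T_1=T_2=0$.

Otherwise we may assume by symmetry that $T_1>0$ and $T_1\ge T_2$.
The bound just obtained handles all pairs $(t,t')$ except those in equal or adjacent dyadic intervals $J,J'$ of length $T_1$.
If $T_2=T_1$, the $L^2$-boundedness of $S_N$ handles these as well.
So \eqref{inh} holds whenever $T_1=T_2$, and \eqref{hom} follows by $TT^*$.
If $T_2<T_1$, we apply \eqref{hom} to $F_2$ for each fixed $t'$.
This bounds the contribution of $J,J'$ by $C\|F_1\|_{L^1(J';L^2)}\|\one_JF_2\|_{N,T_2}$, and we sum by \eqref{subadd}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
By duality and Duhamel's formula, the $V^2_\beta$ norm of $\one_IP_Nv$ is controlled by $\|P_Nv(t_1)\|_{L^2}$ and the pairings of $H$ with
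\[
\phi=\sum_k\one_{I_k}e^{it\beta\Delta}P_N\phi_k,\qquad\sum_k\|\phi_k\|_{L^2}^2\le1,
\]
where the $I_k\subset I$ are disjoint intervals.
Such a $\phi$ is bounded in $V^2_\beta$, and it is bounded in $\cV_N$ by the dual of \eqref{hom} and \eqref{subadd}.

For the other part of the norm, we pair $\one_IP_Nv$ with a bounded, compactly supported $F$ such that $\|F\|_{N,T_0}\le1$.
The free part is estimated by \eqref{hom}.
The Duhamel part is, up to a constant, the pairing of $H$ with
\[
\phi(t')=\one_I(t')\int_{t'}^{t_2}e^{i(t'-t)\beta\Delta}P_NF(t)\,dt.
\]
This function is bounded in $V^2_\beta$ by \eqref{hom} and \eqref{subadd}, and hence in $\cV_N$ by \eqref{inh}.
\end{proof}

\begin{lem}\label{prod}
Let $\|v\|_{\cV_N}\le1$.

\noindent{\rm(a)} If $b_1$ has spatial frequency $\les M$, then
\[
\iint|v||b_1||b_2|\les\min\{M,N\}^{s_c}\min\bigl\{\|b_1\|_{L^2}\|b_2\|_{L^\infty_tL^2_x},\ \|b_1\|_{L^\infty_tL^2_x}\|b_2\|_{L^2}\bigr\}.
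\]
{\rm(b)} If $\|b\|_{L^2(\R\times B)}^2\le A^2r$ for all $r$ and all cubes $B$ of side $r$, then $\|vb\|_{L^2}\les N^{\frac{d-1}2}A$.

\noindent{\rm(c)} If $\sum_B\|F\|_{L^1(\R\times B)}^2\le A^2r^2$ for all dyadic $r$, where $B$ runs over the dyadic cubes of side $r$, then $\iint|v||F|\les N^{s_c}A$.
\end{lem}

\begin{proof}
(a) Normalize the last minimum to be $1$ and put $F=|b_1||b_2|$.
Then $\|F\|_{L^2_tL^1_x}\le1$, so $|F|_{N,T}^2\le T^{1-d/2}$ and $\|F\|_{N,0}\les N^{s_c}$.
Also $\|F\|_{L^2}\les M^{d/2}$ by Bernstein's inequality.
If $M\le N$, this gives $\|F\|_{N,M^{-2}}\les M^{s_c}$.

(b) If $\|b'\|_{L^2}=1$, then $|bb'|_{N,T}^2\le A^2NT^{1-d/2}$.
Hence $\|bb'\|_{N,0}^2\les A^2N^{d-1}$.

(c) We have $|F|_{N,T}^2\le A^2N^2T^{2-d/2}$.
Since $d\ge5$, the sum over $T\ge N^{-2}$ is $O(A^2N^{d-2})$.
\end{proof}

\section{Bilinear estimates}
In this section all waves have size at most $1$.
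Products such as $f\bar g$ stand for products of arbitrary components.

\subsection{Local smoothing and transversal estimates}
Choose $c_0=c_0(d)>0$ such that, for any three vectors $\zeta_i$, some unit vector $e$ satisfies $|e\cdot\zeta_i|\ge c_0|\zeta_i|$ for $i=1,2,3$.
Once $e$ is given, we use coordinates $x=(x_1,x')$ with $x_1=e\cdot x$.
For an $N$-wave $f$, put
\[
\rho_f(t,x_1)=\int|f|^2dx',\qquad q_f(t,x_1)=\int\im(\bar f\cdot\pa_1f)\,dx'.
\]
The function $(\na-i\xi_f)f$ is the convolution of $f$ with a kernel of $L^1$ norm at most $C_d\delta N$.
Therefore
\begin{equation}\label{cur}
|q_f-(e\cdot\xi_f)\rho_f|\le C_d\,\delta N\int\rho_f(t,x_1+y)\,d\mu(y)
\end{equation}
for a probability measure $\mu$, where $C_d$ depends only on $d$.

\begin{lem}\label{ls}
Let $f$ be an $N$-wave and $|e\cdot\xi_f|\ge c_0|\xi_f|$.
Then
\[
\Gamma:=\sup_{x_1}\int_\R\rho_f(t,x_1)\,dt\les N^{-1}.
\]
In particular, $\|f\|_{L^2(\R\times B)}^2\les r/N$ for every cube $B$ of side $r$.
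\end{lem}

\begin{proof}
Test \eqref{mass} against $X=\one_{\{x_1>c\}}$.
By \eqref{crit}, $[X]_f\les(N\Gamma)^{1/2}$.
Definition \ref{size} and \eqref{cur} then give
\[
c_0N\Gamma\le2C_d\delta N\Gamma+C+C(N\Gamma)^{1/2}.
\]
This proves the claim if $\Gamma<\infty$.
On a bounded time interval where $Lf=0$, the same computation has no source term and gives a bound independent of the interval.
Since $\rho_f\les N$ and $Lf$ has compact support in time, $\Gamma$ is indeed finite.
\end{proof}

\begin{lem}\label{bil}
Let $f$ be an $N_1$-wave and $g$ an $N_2$-wave.
Put $N=\max\{N_1,N_2\}$ and $M=\min\{N_1,N_2\}$, and assume $|\xi_f-\xi_g|\ge\kappa N/100$.
Then
\begin{equation}\label{bil1}
\|fg\|_{L^2}^2\les\frac{M^{d-1}}N,\qquad\sum_{J,B}\|fg\|_{L^1(J\times B)}^2\les\frac{Tr}N,
\end{equation}
where $J$ and $B$ run over the dyadic intervals of length $T$ and the dyadic cubes of side $r$.
\end{lem}

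\begin{proof}
Choose $e$ for the three vectors $\xi_f$, $\xi_g$, $\xi_f-\xi_g$, and set
\[
\Gamma:=\sup_{\theta,y}\iint\rho_f(t,x_1)\rho_g(t+\theta,x_1+y)\,dx_1dt.
\]
It suffices to show $N\Gamma\les1$.
Indeed, the first bound then follows from Bernstein's inequality in $x'$.
For the second, group the cubes into slabs of width $Cr$ in $x_1$ and use the Cauchy--Schwarz inequality.

Let $X(t,x)=\int_{x_1}^\infty\rho_g(t,y)\,dy$ and $Y(t,x)=\int_{-\infty}^{x_1}\rho_f(t,y)\,dy$.
By \eqref{mass},
\[
\frac d{dt}\int X|f|^2dx=2\int(q_g\rho_f-q_f\rho_g)\,dx_1+\int X\fm[f,Lf]\,dx+\int Y\fm[g,Lg]\,dx.
\]
We may replace $g$ by any translate.
Using \eqref{cur} and $\delta\ll\kappa$, we see as in Lemma \ref{ls} that $\Gamma<\infty$ and
\[
N\Gamma\les1+\sup\bigl([X]_f+[Y]_g\bigr),
\]
the supremum being over the translates of $g$.
We claim that $[X]_f^2\les1+N\Gamma$.
The argument for $[Y]_g$ is symmetric, so the claim finishes the proof.

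We verify the hypothesis of \eqref{crit}.
Since $0\le X\le1$,
\[
\|(X^{\theta,y'}-X^{\theta,0})f^y\|_{L^2}^2\le|y'|\Gamma\le N\Gamma\,|y'|/N_1.
\]
For the time difference we may take $\theta>0$.
By \eqref{mass},
\[
X^{\theta,0}-X=2\int_t^{t+\theta}q_g(t',x_1)\,dt'+E(t,x_1),\qquad
E:=\int_t^{t+\theta}\!\!\int_{y_1>x_1}\fm[g,Lg]\,dy\,dt'.
\]
As the left-hand side is bounded by $1$, its square is $\les\int_t^{t+\theta}|q_g|\,dt'+E^2$.
By \eqref{cur}, the first term contributes $O(\theta N\Gamma)$.
It remains to show that
\begin{equation}\label{var}
\int_\R\sup_{x_1}E(t,x_1)^2dt\les\theta.
\end{equation}

Fix $t$, points $z_k\in\R$, and finitely many real $c_k$ with $\sum c_k^2=1$.
Let $J_k=[t+k\theta,t+(k+1)\theta)$, and consider the weight
\[
Z(t',x)=\sum_kc_k\one_{J_k}(t')\one_{\{x_1>z_k\}}.
\]
For each $k$, the set of $t'$ such that exactly one of $t'$ and $t'+\theta'$ lies in $J_k$ has measure at most $2|\theta'|$.
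Thus $\int\sup_x|Z^{\theta',0}-Z|^2dt'\les|\theta'|$.
Lemma \ref{ls} gives $\|(Z^{y'}-Z)g^y\|_{L^2}^2\les|y'|/N_2$.
So $[Z]_g\les1$ by \eqref{crit}, and Definition \ref{size} yields $|\sum_kc_kE(t+k\theta,z_k)|\les1$.
By duality,
\[
\sum_k\sup_{x_1}E(t+k\theta,x_1)^2\les1.
\]
Integration over $t\in[0,\theta)$ proves \eqref{var}.
\end{proof}

\subsection{A Morawetz inequality for the time-integrated stress}
For symmetric matrices $G,G'$, let
\[
\fs(G,G'):=\tr G\,\tr G'-\tr(GG').
\]
For a unit vector $e$, let $\fs_e(G,G'):=\fs(\pi_eG\pi_e,\pi_eG'\pi_e)$, where $\pi_e$ is the orthogonal projection onto $e^\perp$.
If $G=\zeta\otimes\zeta$ and $G'=\zeta'\otimes\zeta'$, these are the Gram determinants $|\zeta\wedge\zeta'|^2$ and $|e\wedge\zeta\wedge\zeta'|^2$.
By bilinearity, both forms are nonnegative on nonnegative matrices, and the mean of $\fs_e$ over the unit sphere is $\frac{d-2}d\fs$.

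\begin{prop}\label{mor}
Let $f,g$ be waves with frequencies in $[N/8,8N]$, and put
\[
R(x)=\int_\R(|f|^2+|g|^2)\,dt,\qquad
G_{jk}(x)=\int_\R\re(\pa_jf\cdot\pa_k\bar f+\pa_jg\cdot\pa_k\bar g)\,dt.
\]
Then, for all $r>0$,
\begin{gather}
\iint_{|x-y|\le r}R(x)R(y)\,dxdy\les r^4,\label{mor1}\\
\iint_{|x-y|\le r}\fs(G(x),G(y))\,dxdy\les N^2r^2.\label{mor2}
\end{gather}
\end{prop}

\begin{proof}
Define
\[
\mathcal M:=\sup_{r>0,\ y_1\in\R^d}N^{-2}r^{-4}\iint_{|x-y-y_1|\le r}R(x)\tr G(y)\,dxdy.
\]
By the endpoint Strichartz estimate and Minkowski's inequality, $R$ and $\tr G$ belong to $L^{d/(d-2)}$.
So $\mathcal M<\infty$ by Young's inequality.

Fix $y_0\in\R^d$ and a bounded interval $I'$ containing the time supports of $Lf$ and $Lg$.
Let $R',G'$ be defined like $R,G$, but with the four waves $f,g,f^{y_0},g^{y_0}$ and with integration over $I'$ only.
These functions are smooth, and all their derivatives lie in $L^1\cap L^\infty$.
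Testing \eqref{mom} against a bounded vector field $X(x)$, we obtain
\begin{equation}\label{vir}
\Bigl|\int\na X:G'-\frac14\int(\Delta\na\cdot X)R'\Bigr|\les N\bigl(\|X\|_{L^\infty}+[X]_f+[X]_g\bigr).
\end{equation}
Here $\Pi_MX=P_{\le M}X$, because $X$ does not depend on $t$.
Below, $z=x-y$ and $\hat z=z/|z|$.

\smallskip\noindent
\emph{Step 1: homogeneous fields.}
Let $Y$ be homogeneous of degree $0$ and smooth away from the origin.
Then $|Y-P_{\le M}Y|\les\langle Mz\rangle^{-2}$.
By Lemma \ref{ls}, the right-hand side of \eqref{vir} is $O(N)$ for every translate of $Y$.
The choice $Y=\hat z$, for which $\Delta\na\cdot Y=-(d-1)(d-3)|z|^{-3}$, gives
\begin{equation}\label{one}
\sup_x\int\Bigl(\frac{\tr(\pi_{\hat z}G'(y))}{|z|}+\frac{R'(y)}{|z|^3}\Bigr)dy\les N.
\end{equation}
Returning to \eqref{vir} with a general $Y$, we deduce
\begin{equation}\label{one2}
\sup_x\Bigl|\int(\na Y)(z):G'(y)\,dy\Bigr|\les N.
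\end{equation}

\smallskip\noindent
\emph{Step 2: the vector field.}
We take
\[
X(x):=\int\frac{(\tr G'(y))\,z-G'(y)z}{|z|^2}\,dy.
\]
For a unit vector $e$ and $Y(z)=(e\cdot\hat z)\hat z$, one checks that
\[
e\cdot\frac{(\tr G')z-G'z}{|z|^2}+\na Y:G'=2(e\cdot\hat z)\frac{\tr(\pi_{\hat z}G')}{|z|}.
\]
Hence $\|X\|_{L^\infty}\les N$ by \eqref{one} and \eqref{one2}.
The kernel defining $X$ is homogeneous of degree $-1$, so the kernel of $X-P_{\le M}X$ is $O(|z|^{-1}\langle Mz\rangle^{-4})$.
Therefore, uniformly in $y_1$,
\[
\int|X-P_{\le M}X|^2R(x+y_1)\,dx\les N\cdot N^2\mathcal M\sum_{r\in2^{\mathbb Z}}r^3\langle Mr\rangle^{-4}\les N^3M^{-3}\mathcal M.
\]
Thus the right-hand side of \eqref{vir} is $O(N^2(1+\mathcal M^{1/2}))$.

\smallskip\noindent
\emph{Step 3: positivity.}
Let $\ell=\log|z|$, so that $\na^2\ell=|z|^{-2}(\mathrm{Id}-2\hat z\otimes\hat z)$.
Since $d\ge5$, the derivatives of $\ell$ up to order four are locally integrable.
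We have
\[
\int\na X:G'=\iint\Bigl((\na^2\ell:G'(x))\tr G'(y)-\tr\bigl(\na^2\ell\,G'(y)G'(x)\bigr)\Bigr)dxdy.
\]
Symmetrize in $x$ and $y$.
For $G'(x)=\zeta\otimes\zeta$ and $G'(y)=\zeta'\otimes\zeta'$, the symmetrized integrand is $|z|^{-2}$ times
\[
|\zeta|^2|\zeta'|^2-(\zeta\cdot\zeta')^2-(\hat z\cdot\zeta)^2|\zeta'|^2-(\hat z\cdot\zeta')^2|\zeta|^2+2(\zeta\cdot\zeta')(\hat z\cdot\zeta)(\hat z\cdot\zeta').
\]
This is $|\hat z\wedge\zeta\wedge\zeta'|^2$, so in general the integrand is $|z|^{-2}\fs_{\hat z}(G'(x),G'(y))$.
Next, $\Delta\ell=(d-2)|z|^{-2}$ and $\na^2|z|^{-2}=|z|^{-4}(8\hat z\otimes\hat z-2\,\mathrm{Id})$ give
\begin{align*}
-\frac14\Delta\na\cdot X&=-\frac14\int\bigl(\Delta^2\ell\,\tr G'(y)-\na^2\Delta\ell:G'(y)\bigr)dy\\
&=\frac{d-2}2\int\frac{(d-5)\tr G'(y)+4\,\hat z\cdot G'(y)\hat z}{|z|^4}\,dy.
\end{align*}
All terms on the left of \eqref{vir} are therefore nonnegative.
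We keep only the interactions between $(f^{y_0},g^{y_0})$ at $x$ and $(f,g)$ at $y$, and let $I'$ increase to $\R$.
With $z=x-y-y_0$ now, the result is
\begin{equation}\label{two}
\iint\Bigl(\frac{\fs_{\hat z}(G(x),G(y))}{|z|^2}+\frac{R(x)\,\hat z\cdot G(y)\hat z}{|z|^4}\Bigr)dxdy\les N^2(1+\mathcal M^{1/2}).
\end{equation}

\smallskip\noindent
\emph{Step 4: averaging.}
Average \eqref{two} over $|y_0-y_1|\le2r$.
If $|x-y-y_1|\le r$, then $z$ sweeps out a set containing the ball $|z|\le r$.
Integrating over this ball gives
\[
\iint_{|x-y-y_1|\le r}\Bigl(\frac{\fs(G(x),G(y))}{r^2}+\frac{R(x)\tr G(y)}{r^4}\Bigr)dxdy\les N^2(1+\mathcal M^{1/2}).
\]
Hence $\mathcal M\les1+\mathcal M^{1/2}$, so $\mathcal M\les1$, and \eqref{mor2} follows.
By frequency localization, $R$ is bounded by an average of translates of $\tr G$ with mass $N^{-2}$.
This gives \eqref{mor1}.
\end{proof}

Let $\mathcal N_{jk}(f,\bar g)=\pa_jf\,\pa_k\bar g-\pa_kf\,\pa_j\bar g$.

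\begin{cor}\label{null}
Let $f,g$ be as in Proposition \ref{mor}, let $M\les N$, and let $B$ run over the dyadic cubes of side $r$.
Then
\begin{gather}
\sum_B\|\mathcal N_{jk}(f,\bar g)\|_{L^1(\R\times B)}^2\les N^2r^2,\label{null1}\\
\|P_{\le M}(f\bar g)\|_{L^2}^2\les NM^{d-3}.\label{null2}
\end{gather}
\end{cor}

\begin{proof}
The null form is a linear combination of components of $\zeta\wedge\zeta'$, where $\zeta,\zeta'$ are gradients of real or imaginary parts of components of $f,g$.
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\int_BG$.
Working in an orthonormal eigenbasis, we get
\[
\|\zeta\wedge\zeta'\|_{L^1(\R\times B)}^2\les\sum_{j\ne k}\lambda_j\lambda_k=\iint_{B\times B}\fs(G(x),G(y))\,dxdy.
\]
So \eqref{null1} follows from \eqref{mor2}.

Let $\varphi(x)=M^d\langle Mx\rangle^{-2d}$ and $\rho=\varphi*(|f|^2+|g|^2)$, so that $|P_{\le M}(f\bar g)|\les\rho$.
Put $\tilde R=\varphi*R=\int\rho\,dt$.
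By \eqref{mor1} and Lemma \ref{ls},
\[
\|\tilde R\|_{L^2}^2\les M^{d-4},\qquad\|\tilde R\|_{L^\infty}\les M^{d-1}/N.
\]
Since $\varphi*\tr G\les N^2\tilde R$, equation \eqref{mass} gives
\[
\sup_t\rho\le\int|\pa_t\rho|\,dt\les NM\tilde R+(\tilde RE)^{1/2},\qquad
E:=\varphi*\int(|Lf|^2+|Lg|^2)\,dt.
\]
As $\|E\|_{L^1}\les N^2$, we conclude that
\[
\|\rho\|_{L^2}^2\le\int\tilde R\sup_t\rho\,dx\les NM^{d-3}+N^{1/2}M^{d-5/2}\les NM^{d-3}.\qedhere
\]
\end{proof}

Lemma \ref{L4} is the case $g=f$, $M=4N$ of \eqref{null2}.

\section{Trilinear estimates}
In this section $v$ vanishes for large $|t|$, the functions $f,g$ are waves, and $X$ is a weight.
One of the two waves, denoted by $h$, \emph{carries the weight}.
We normalize
\[
\|v\|_{\cV}\le1,\qquad\|f\|_W,\|g\|_W\le1,\qquad\|X\|_{L^\infty}+[X]_h\le1,
\]
where $\cV$ is the space corresponding to the frequency of $v$.
The projections $\Pi_M$ are those associated with $h$.
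Without normalization, each bound is multiplied by $\|v\|_\cV$, by the size of the other wave, and by $\|h\|_W\|X\|_{L^\infty}+[X]_h$.

We begin with the transversal interactions.

\begin{prop}\label{tri1}
Let $f,g,M,N$ be as in Lemma \ref{bil}, and let $v\in\cV_K$ with $K\sim N$.
Then $\iint|v||f||g|\les M^{s_c-1}$.
\end{prop}

\begin{proof}
Let $T_0=\min\{M,K\}^{-2}\sim M^{-2}$.
By \eqref{bil1} and $d\ge5$,
\[
\|fg\|_{K,T_0}^2\les T_0\frac{M^{d-1}}N+\sum_{T\ge T_0}T^{2-d/2}\les M^{d-4}.\qedhere
\]
\end{proof}

The next proposition is the central estimate.
Its bounds are uniform in $N/M$.

\begin{prop}\label{tri2}
Let $h$ be an $N$-wave, let the other wave have frequency in $[N/8,8N]$, and let $v\in\cV_M$ with $M\le\kappa N$.
Then
\begin{equation}\label{tri2a}
\Bigl|\iint Xvf\bar g\Bigr|\les M^{s_c-1},\qquad\Bigl|\iint X\na(vf\bar g)\Bigr|\les M^{s_c}.
\end{equation}
\end{prop}

\begin{proof}
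By Lemmas \ref{prod} (b) and \ref{ls},
\begin{equation}\label{vf}
\|vf\|_{L^2}+\|vg\|_{L^2}\les M^{\frac{d-1}2}N^{-\frac12},
\end{equation}
and the same holds for translates of the factors.

\smallskip\noindent
\emph{Step 1: slowly varying weights.}
Let $Y$ satisfy $\|Y\|_{L^\infty}\les1$ and have Fourier support in $\{|\tau|\le2\kappa NM,\ |\xi|\le2\kappa M\}$.
We show that
\begin{equation}\label{slow}
\Bigl|\iint Yvf\bar g\Bigr|\les M^{s_c-1}.
\end{equation}
Put $v^\lo=Q^\beta_{\le\kappa NM}v$ and $v^\hi=v-v^\lo$.
By \eqref{V2} and \eqref{null2}, the contribution of $v^\hi$ is
\[
\les\|v^\hi\|_{L^2}\|P_{\le4M}(f\bar g)\|_{L^2}\les(NM)^{-\frac12}N^{\frac12}M^{\frac{d-3}2}=M^{s_c-1}.
\]

Let $\phi=Yv^\lo$.
Denote by $(\tau,k)$ the space-time frequency of $\phi$ and by $\xi$ the spatial frequency of $f$.
Then $|\tau|\le(4+4|\beta|)\kappa NM$, $M/4\le|k|\le4M$, and $N/16\le|\xi|\le16N$.
Put
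\[
\Omega=\tau+2k\cdot\xi+|k|^2,\qquad n_{jl}=\xi_jk_l-\xi_lk_j.
\]
We have $(k\cdot\xi)^2+\sum_{j<l}n_{jl}^2=|k|^2|\xi|^2$.
Since $\kappa$ is small, $\Omega^2+\sum_{j<l}n_{jl}^2\sim N^2M^2$ on a neighborhood of the above region.
Dividing by this sum and inserting a smooth cutoff, we can write
\[
1=m_0\Omega+\sum_{j<l}m_{jl}n_{jl}
\]
on that region.
The functions $NM\,m(NM\tau,Mk,N\xi)$, for $m=m_0$ and $m=m_{jl}$, form a bounded subset of $C_0^\infty$.
So the inverse Fourier transform of each $m$ has $L^1$ norm $O((NM)^{-1})$.

The bilinear operator with symbol $\Omega$ is $\phi Lf-L(\phi f)$, and the one with symbol $n_{jl}$ is $\pa_j\phi\,\pa_lf-\pa_l\phi\,\pa_jf$.
We integrate by parts, which is allowed because $\phi$ decays rapidly in time.
This expresses $\iint\phi f\bar g$ as an average, with mass $(NM)^{-1}$, of the integrals
\[
\iint\phi^{\theta,y}\bigl(Lf^{y'}\,\bar g-f^{y'}\overline{Lg}\bigr),\qquad
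\iint\phi^{\theta,y}\,\mathcal N_{jl}(f^{y'},\bar g).
\]
Now $|\phi|\les|v^\lo|$ and $\|v^\lo\|_{\cV_M}\les1$.
By \eqref{vf} and Definition \ref{size}, the first integral is $O(M^{\frac{d-1}2}N^{\frac12})$, hence $O(NM^{s_c})$.
By Lemma \ref{prod} (c) and \eqref{null1}, the second is $O(NM^{s_c})$.
This proves \eqref{slow}.

\smallskip\noindent
\emph{Step 2: general weights.}
Apply \eqref{slow} to $Y=\Pi_{\kappa M}X$.
The remainder satisfies $\|(X-Y)h\|_{L^2}\les(N/M^3)^{1/2}$.
By \eqref{vf}, it contributes $O(M^{s_c-1})$, and the first estimate follows.

In the second estimate we may replace $X$ by $P_{\le64N}X$ and move the derivative onto it.
We have
\[
\na P_{\le64N}X=\na Y+\na P_{\le2\kappa M}(X-Y)+\sum_{2\kappa M<K\le64N}\na P_K(X-\Pi_{K/64}X).
\]
The first term is handled by \eqref{slow}, applied to $M^{-1}\na Y$.
The product of the other terms with $h$ has $L^2$ norm
\[
\les\sum_{K\gtrsim M}K(N/K^3)^{1/2}\les(N/M)^{1/2},
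\]
because $[X]_h$ includes a supremum over translations.
By \eqref{vf}, these terms contribute $O(M^{s_c})$.
\end{proof}

The hypothesis $\beta\ne-1$ is used only in the following estimate.

\begin{prop}\label{tri3}
Let $h=f$ be an $N$-wave, let $g$ be an $M$-wave with $M\le\kappa N$, and let $v\in\cV_K$ with $N/8\le K\le8N$.
Then $|\iint Xvf\bar g|\les N^{-1}M^{s_c}$.
\end{prop}

\begin{proof}
Put $Y=\Pi_{\kappa N}X$, $v^\lo=Q^\beta_{\le\kappa N^2}v$, $f^\lo=Q^1_{\le\kappa N^2}f$, and $g^\lo=Q^1_{\le\kappa N^2}g$.
Denote the complementary parts of $v,f,g$ by the superscript $\hi$.
By \eqref{V2} and Definition \ref{size},
\[
\|(X-Y)f\|_{L^2}+\|v^\hi\|_{L^2}+\|f^\hi\|_{L^2}\les N^{-1},\qquad\|g^\hi\|_{L^2}\les MN^{-2}.
\]
Lemma \ref{prod} (a) and \eqref{bil1} give
\[
\|vg\|_{L^2}+\|v^\lo g\|_{L^2}+\|fg\|_{L^2}\les M^{s_c},\qquad
\iint|v^\lo||f^\lo||g^\hi|\les M^{s_c}\|g^\hi\|_{L^2}.
\]
These bounds handle the terms
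\[
(X-Y)vf\bar g,\qquad Yv^\hi f\bar g,\qquad Yv^\lo f^\hi\bar g,\qquad Yv^\lo f^\lo\overline{g^\hi}.
\]
It remains to consider $Yv^\lo f^\lo\overline{g^\lo}$.
Let $\xi$ be the spatial frequency of $f^\lo$.
If the total spatial frequency is zero, that of $v^\lo$ is $-\xi+O(\kappa N)$.
The total time frequency is then $-(1+\beta)|\xi|^2+O(\kappa N^2)$, which is not zero.
So the integral of this term vanishes.
\end{proof}

We collect the three cases.
In the application, $f$ comes from $w$ and $g$ from $u$.

\begin{cor}\label{tri}
Let $v,f,g,h$ have frequencies $N_v,N_w,N_u,N_h$.
Assume that $\xi_v+\xi_w=\xi_u$ for some $\xi_v\in\mathcal I_{N_v}$ and some points $\xi_w,\xi_u$ of the sets to which the frequencies of $f,g$ are localized.
Then $(N_u,N_v,N_w)$ is admissible, and
\[
N_w\Bigl|\iint Xvf\bar g\Bigr|\les N_{\min}^{s_c}\times
\begin{cases}
N_{\max}/N_v&\text{if }N_v\le\kappa N_h,\\
N_{\max}/N_h&\text{if }N_v>\kappa N_h.
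\end{cases}
\]
\end{cor}

\begin{proof}
Admissibility is clear, and the first case is Proposition \ref{tri2}.
In the second case, let $N=\max\{N_u,N_w\}$.
Then $|\xi_u-\xi_w|\ge\kappa N/16$: if $N\le8N_h$ this follows from $|\xi_v|\ge N_v/2$, and otherwise from the triangle inequality.
Hence $N_v\sim N$, and $|\xi_f-\xi_g|\ge\kappa N/100$ because $\delta\ll\kappa$.
Proposition \ref{tri1} bounds the left-hand side by $CN_wN_{\min}^{s_c-1}$.
This suffices unless $h=f$ and $N_u\le\kappa N_w$, in which case Proposition \ref{tri3} applies.
\end{proof}

\section{Nonlinear and energy estimates}
\subsection{Proof of Lemma \ref{nonlin}}
We apply Lemma \ref{lin} to $\tilde v$, for which
\[
H=-(\na\cdot\overline{\tilde w})u_1-(\na\cdot\bar w_2)\tilde u.
\]
Decompose $\tilde U,U_1,U_2$ into waves.
The complex conjugate of $\iint H\cdot\bar\phi$ becomes a sum of integrals $\iint\phi\,\pa_jf\,\bar g$.
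One of the waves $f,g$ comes from $\tilde U$ and the other from $U_1$ or $U_2$.
Each integral vanishes unless the frequency hypothesis of Corollary \ref{tri} holds with $N_v=N$.

The function $\pa_jf$ is an average of translates of $f$ with mass $N_w$.
We take $X=1$, so that $[X]_h=0$, and let $h$ be the wave of higher frequency, so that $N_h\sim N_{\max}$.
In both cases of Corollary \ref{tri}, the integral is at most
\[
C\frac{N_{\max}}NN_{\min}^{s_c}\|f\|_W\|g\|_W.
\]
Summation proves the lemma.\qed

\subsection{Proof of Lemma \ref{energy}}
Fix $N,n$ and let $h=P_{N,n}\tilde U$.
Put
\[
\mathcal E:=\cT\bigl(\nu(V_1),a(\tilde U)\bigr)_N+(\cT+\cT')\bigl(\nu(\tilde V),a(U_2)\bigr)_N.
\]
We first show that, for every weight $X$,
\begin{gather}
\|Lh\|_{L^2}\les N\mathcal E,\label{en1}\\
\cS_X(h,Lh)\les\mathcal E\,|X|_h,\qquad|X|_h:=\|h\|_W\|X\|_{L^\infty}+[X]_h.\label{en2}
\end{gather}

We have $L\tilde U=\cA(V_1)\tilde U+\cA(\tilde V)U_2$.
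Let $v\in\cV_{N_1}$ and let $f$ be an $N_2$-wave.
By duality and Lemma \ref{prod} (a),
\[
\|P_{N,n}\cA(v)f\|_{L^2}\les N_{\max}N_{\min}^{s_c}\|v\|_{\cV_{N_1}}\|f\|_W,
\]
and the left-hand side vanishes unless $(N,N_1,N_2)$ is admissible.
This gives \eqref{en1}.

For \eqref{en2}, we write $Lh=H_0+H_1+H_2+H_3$ with
\begin{align*}
H_0&=\sum_{M\le\kappa N}\cA(P_MV_1)h,&
H_1&=\sum_{M\le\kappa N}[P_{N,n},\cA(P_MV_1)]\tilde U,\\
H_2&=\sum_{M>\kappa N}P_{N,n}\cA(P_MV_1)\tilde U,&
H_3&=P_{N,n}\cA(\tilde V)U_2.
\end{align*}
The quantity $\cS_X(h,H)$ is subadditive in $H$.
All terms have frequency $\les N$, so the derivative in $\fp_j$ amounts to an average of spatial translates with mass $N$.

\smallskip\noindent
(i) \emph{The terms $H_2$ and $H_3$.}
Decompose the potential dyadically and $\tilde U$, $U_2$ into waves.
Every nonzero piece $P_{N,n}\cA(v)f'$ satisfies the frequency hypothesis of Corollary \ref{tri}.
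Its contribution is bounded by an average of quantities $N_w|\iint Xvf\bar g|$ with spatially translated factors.
For the $u$-component we have $(f,g)=(f',h)$, and for the $w$-component we have $(f,g)=(h,f')$ after complex conjugation.
In $H_2$ only the second case of Corollary \ref{tri} occurs, which gives the coefficient of $\cT$.
In $H_3$ the two cases give the coefficients of $\cT'$ and $\cT$.

\smallskip\noindent
(ii) \emph{The term $H_1$.}
Only waves of $\tilde U$ with frequency in $[N/8,8N]$ contribute.
If $\Psi$ is the kernel of $P_{N,n}$, then
\[
[P_{N,n},v]b(x)=-\int_0^1\!\!\int\Psi(y)\,y\cdot\na v(x-\theta y)\,b(x-y)\,dy\,d\theta.
\]
For $v=P_MV_1$, this is an average of products of translates of $v$ and $b$ with mass $M/N$.
The derivative in $\cA$ commutes with $P_{N,n}$ and costs a factor $N$.
By the first estimate in \eqref{tri2a}, the $M$-th term contributes
\[
\les M^{s_c}\nu_M(V_1)\sum_{N/8\le K\le8N}a_K(\tilde U)\,|X|_h.
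\]

\smallskip\noindent
(iii) \emph{The term $H_0$.}
Here we use the symmetry of $\cA$.
Write $h=(u,w)$ and $v=P_MV_1$.
A direct computation shows that
\begin{align*}
\fm[h,\cA(v)h]&=-2\na\cdot\im\bigl((v\cdot\bar u)w\bigr),\\
\fp_j[h,\cA(v)h]&=2\re\bigl((\na\cdot w)\,\pa_jv\cdot\bar u\bigr)
+\na\cdot\re\Bigl(2(v\cdot\bar u)\pa_jw-\pa_j\bigl((v\cdot\bar u)w\bigr)\Bigr).
\end{align*}
In the first term of $\fp_j$ one derivative falls on $v$, and we use the first estimate in \eqref{tri2a}.
All other terms are divergences, and we use the second estimate.
Recalling the factor $N^{-1}$ in $\cS_X$, we get
\[
\cS_X(h,\cA(v)h)\les M^{s_c}\nu_M(V_1)\|h\|_W|X|_h.
\]
Summing (i)--(iii) proves \eqref{en2}.

\smallskip
Now let $X$ be the indicator function of the time interval $[0,t]$.
By \eqref{crit}, $|X|_h\les\|h\|_W$.
So \eqref{mass} and \eqref{en2} give
\[
\|h\|_{L^\infty_tL^2_x}^2\le\|h(0)\|_{L^2}^2+C\mathcal E\|h\|_W.
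\]
Combining this with \eqref{en1}, \eqref{en2}, and Definition \ref{size}, we obtain
\[
\|h\|_W\les\|h(0)\|_{L^2}+\mathcal E+(\mathcal E\|h\|_W)^{1/2}.
\]
Since $\|h\|_W<\infty$ by \eqref{finite}, it follows that $\|h\|_W\les\|h(0)\|_{L^2}+\mathcal E$.
Summation over $n$ completes the proof.\qed

\end{document}
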